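\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\bbA}{\mathbb A}\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbE}{\mathbb E}
\newcommand{\bbG}{\mathbb G}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}\newcommand{\bbU}{\mathbb U}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bB}{\mathbf B}\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}
\newcommand{\bU}{\mathbf U}\newcommand{\bX}{\mathbf X}
\newcommand{\calD}{\mathcal D}\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}\newcommand{\calL}{\mathcal L}
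\newcommand{\calO}{\mathcal O}\newcommand{\calZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fv}{\mathfrak v}
\newcommand{\sT}{\mathsf T}\newcommand{\sR}{\mathsf R}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Ramanujan bound over truncated rings]{A Ramanujan bound for reductive groups over $F[\ep]/(\ep^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bbG$ be a split reductive group and $F$ a non-Archimedean local field. We lift the Satake isomorphism to the Hecke algebra of the non-reductive group $\bbG(F[\ep]/(\ep^N))$, and prove that all Satake parameters of tempered representations are unitary. There are no restrictions on $\bbG$, on $N$ or on the characteristic. We deduce a Ramanujan--Petersson theorem for $\bbG$-bundles on curves over $\mathbb F_q[\ep]/(\ep^N)$: the Satake parameters of a finitely supported Hecke eigenfunction whose Higgs fields have solvable centralizers are Weil numbers.
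\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The content of this paper}

\subsubsection{}
Fix a non-Archimedean local field $F$, with ring of integers $\calO$, uniformizer $\varpi$ and residue field $\kappa$ of order $q$ and characteristic $p$. Let $\bbG$ be a split connected reductive group over $\bbZ$, with coweight lattice $\Lambda$ and Weyl group $W$, and let $\rho$ be the half-sum of the positive roots. For $N\ge1$ put
$$G_N:=\bbG(F[\ep]/(\ep^N)),\qquad K_N:=\bbG(\calO[\ep]/(\ep^N)),$$
and let $\calH_N$ be the Hecke algebra of this pair. For $N\ge 2$ it is in general not commutative.

Let $T^\vee_c$ be the maximal compact subgroup of $T^\vee:={\rm Hom}(\Lambda,\bbC^\times)$. We view $\bbC[\Lambda]$ as a $*$-algebra of functions on $T_c^\vee$, and put $m_\lambda:=\sum_{\mu\in W\lambda}e^\mu$ for dominant $\lambda$. A unitary representation is \textbf{tempered} if it is weakly contained in the regular one.

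\subsubsection{}
Our main result is the following.

\begin{theorem}\label{thm main}
There are canonical $*$-homomorphisms $\sT_N:\bbC[\Lambda]^W\to\calH_N$, compatible with reduction modulo powers of $\ep$, with the following properties.
\begin{enumerate}
\item $\sT_1$ is inverse to the Satake isomorphism. The function $q^{\pr\rho\lambda}\sT_N(m_\lambda)$ has values in $\bbZ[1/p]$. If $\lambda$ is minuscule, then $\sT_N(m_\lambda)$ is $q^{-(2N-1)\pr\rho\lambda}$ times the characteristic function of $K_N\varpi^\lambda K_N$.
\item In every tempered representation $V$ of $G_N$ we have
$$\|\sT_N(f)\|\le\max_{s\in T^\vee_c}|f(s)|,$$
with equality for the regular representation. In particular, the joint spectrum of the operators $\sT_N(f)$ on $V^{K_N}$ lies in $T_c^\vee/W$.
\end{enumerate}
\end{theorem}

The maps $\sT_N$ are characterized in Theorem \ref{thm satake}. When $F=\kappa((t))$, the image of $\sT_N$ is spanned by the reductions of the Hecke operators of Braverman and Kazhdan at the divisor $t=0$ (Remark \ref{rem BK}). If $v\ne0$ and $\sT_N(f)v=f(s)v$ for all $f$, we call $s\in T^\vee/W$ the \textbf{Satake parameter} of $v$.

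\subsubsection{}\label{sssec global}
Let $C$ be a smooth projective connected curve over $\mathbb F[\ep]/(\ep^N)$, where $\mathbb F$ is a finite field and $N\ge2$. Let $\calK$ be its local ring at the generic point and $\bbA$ its ring of adeles. Let $\calK_0$ and $\bbA_0$ be the same objects for the reduced curve.

The kernel of reduction modulo $\ep^{N-1}$ in $\bbG(\bbA)$ is $\fg(\bbA_0)$, where $\fg$ is the Lie algebra of $\bbG$. The Fourier coefficients of an automorphic function along this subgroup are indexed by rational Higgs fields $\eta\in\fg^*\otimes\Omega^1_{\calK_0}$. Let
$$L^2_{\rm sol}\subset L^2(\bbG(\calK)\backslash\bbG(\bbA))$$
consist of the functions whose $\eta$-th coefficient vanishes unless the stabilizer of $\eta$ in $\bbG(\overline{\calK_0})$ has solvable neutral component. This allows all regular $\eta$, with no condition on the singularities of the cameral curve.

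A closed point $v$ of $C$ and a local coordinate $t$ at $v$ identify the $v$-component of $\bbG(\bbA)$ with $G_N$, for $F=\mathbb F(v)((t))$.

\begin{theorem}\label{thm global}
Let $\bbG$ be semisimple. For every $v$ and $t$, the joint spectrum of the operators $\sT_N(f)$ on $(L^2_{\rm sol})^{K_N}$ lies in $T_c^\vee/W$. If $s$ is the Satake parameter of a smooth compactly supported eigenfunction in this space, then every $s^\mu$, $\mu\in\Lambda$, is a Weil number of weight $0$: it is integral over $\bbZ[1/p]$ and all its conjugates have absolute value $1$.
\end{theorem}

\subsubsection{}
We also compute the spectrum in a family of representations of $G_2$ (Theorem \ref{thm verlinde}). For simply laced $\bbG$ the algebra $\bbC[\Lambda]^W$ acts there through the Verlinde algebra of the dual group. As the level grows, the Satake parameters equidistribute with respect to the Haar measure of $T_c^\vee$.

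\subsubsection{}
Let us describe the method. The affine Weyl group $W_a$ of the loop group in the variable $\ep$ does not act on $G_N$. Nevertheless, partial Fourier transforms give unitary operators $S_w(z)$, $w\in W_a$, in representations of a Borel subgroup of $G_N$. They depend on a parameter $z$ on the unit circle. Writing $P$ for the projection to the integral invariants, we show that $\sT_N(\sum f_\mu e^\mu)$ is the value at $z=1$ of
\begin{equation}\label{eq KW}
\sum_\mu f_\mu\sum_{w\in W_a}\sgn(w)\,P\,\varpi^\mu\,S_w(z)\,P .
\end{equation}
The sum over $w$ converges as a power series in $z$, and turns out to be a polynomial. The operators $S_w(z)P$ are holomorphic in the unit disc, which forces their images to be mutually orthogonal. Orthogonality and the maximum principle then bound the inner sum by $|W|^{1/2}$, uniformly in $\mu$.

\subsection{Relation to earlier work}

\subsubsection{}
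Kazhdan and Yom Din \cite{KY} treated $\bbG={\rm PGL}_2$ and $N=2$; their operator $T_0$ is $q^{1/2}\sT_2(m_\omega)$, with $\omega$ the fundamental coweight. They wrote it as a tridiagonal matrix in each irreducible representation, and so found Weil numbers and the arcsine law. In higher rank no such matrices are available. Estimates by positivity do not suffice either, since $T_c^\vee/W$ is not cut out by bounds on the fundamental characters. Our Weil numbers may have denominators at $p$; the integrality at $p$ found in \cite{KY} is not addressed here.

\subsubsection{}
Curves over $\mathbb F[\ep]/(\ep^N)$ approximate curves over the local field $\mathbb F((\ep))$, see \cite{BK3}. The Hecke operators over a local field were constructed in \cite{BK2}, and their reductions to finite rings were studied in \cite{BKPW}. The decomposition of automorphic functions according to Higgs fields is from \cite{BKPo}. For $N=2$, eigenfunctions for ${\rm GL}_2$ are constructed in \cite{BKPo,KP}, and finiteness properties for other groups are proved in \cite{Wo}. Our argument uses that $F$ is a subfield of $F[\ep]/(\ep^N)$, so it does not cover curves over $\bbZ/p^N$.

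\subsubsection{}
Several tools are borrowed. The action of a finite Weyl group by Fourier transforms is due to Gelfand, Graev and Kazhdan, see \cite{BK1}. The series $\Phi_w$ below are pieces of the affine Gindikin--Karpelevich sum; their finiteness and the rank one recursion between them have counterparts in \cite{BGKP,BKPa,He,Pa}. We prove the versions that we need. Intertwining operators over two-dimensional local fields were introduced in \cite{Kap}. Formula \eqref{eq KW} is an operator version of the Kac--Walton formula for fusion rules \cite{Kac,Wa}.

\subsection{Notations}

\subsubsection{}
Let $\fv$ be the valuation of $F$. Let $\bbB=\bbT\bbU$ be a Borel subgroup of $\bbG$, let $\bbU^-$ be opposite to $\bbU$, and let $Q^\vee\subset\Lambda$ be the coroot lattice. We fix a $W$-invariant Euclidean norm on $\Lambda\otimes\bbR$, and write $\conv(\lambda)$ for the convex hull of $W\lambda$.

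\subsubsection{}
Let $B_N\subset G_N$ be the preimage of $\bbB(F)$, and $X_N:=G_N/K_N$. The group $B_N$ acts transitively on $X_N$. We define $\nu:X_N\to\Lambda$ by requiring that $x$ lie in $\bbU(F)\varpi^{\nu(x)}K_1$ modulo $\ep$.

\subsubsection{}
The simple affine roots are pairs $(\alpha_i,n_i)$, $i\in I$. Either $\alpha_i$ is a simple root and $n_i=0$, or $-\alpha_i$ is the highest root of a simple factor and $n_i=1$. We have the corresponding homomorphisms $\iota_i:{\rm SL}_2(F)\to\bbG(F[\ep^{\pm1}])$. We put $J_i:=\iota_i({\rm SL}_2(\calO))$, and let $u_i(a)$ be the image of the upper unipotent matrix with entry $a$. It is the element $a\ep^{n_i}$ of the root subgroup of $\alpha_i$.

The simple reflections $s_i$ generate $W_a=Q^\vee\rtimes W$, a subgroup of $\widetilde W:=\Lambda\rtimes W$. We denote the length by $\ell$, and choose representatives $\dot w\in\bbG(\bbZ[\ep^{\pm1}])$.

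\section{Hecke operators}

\subsection{Recollections}

\subsubsection{}
Let $\calO_\bbE$ be the $\varpi$-adic completion of $\calO((\ep))$ and $\bbE:=\calO_\bbE[1/\varpi]$. This is a complete discretely valued field, with uniformizer $\varpi$ and residue field $\kappa((\ep))$. Let $\bbE^+=\calO[[\ep]][1/\varpi]$ and $\bbE^-$ be the subrings of series in non-negative and non-positive powers of $\ep$. We use the following groups.
\begin{itemize}
\item $\bG:=\bbG(\bbE)$ and $\bK:=\bbG(\calO_\bbE)$.
\item $\bU\subset\bB\subset\bbG(\bbE^+)$ are the preimages of $\bbU(F)\subset\bbB(F)$ under $\ep\mapsto0$. We put $\bB_\calO:=\bB\cap\bK$ and $\bU_\calO:=\bU\cap\bK$; the latter is a pro-$p$ group.
\item $\bU^-\subset\bbG(\bbE^-)$ is the preimage of $\bbU^-(F)$ under $\ep\mapsto\infty$, and $\bU_1^-\subset\bU^-\cap\bK$ consists of the elements which are trivial modulo $\varpi$.
\item $\bI\subset\bK$ is the preimage of the standard Iwahori subgroup of $\bbG(\kappa((\ep)))$.
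\end{itemize}
Let $\bX:=\bG/\bK$, with base point $o$.

\subsubsection{}\label{sssec facts}
We use four standard facts.
\begin{enumerate}
\item[(a)] The group $\bU$ is the semidirect product of $u_i(F)$ and a normal subgroup $\bU_{(i)}$, which is normalized by $\bbT(F)$ and $\iota_i({\rm SL}_2(F))$. The same holds for $\bU^-$, with the opposite root subgroup and a subgroup $\bU^-_{(i)}$.
\item[(b)] (Birkhoff decomposition.) For a field $k$, let $\bB_k\subset\bbG(k[[\ep]])$ be the Iwahori subgroup and $\bU^-_k\subset\bbG(k[\ep^{-1}])$ the preimage of $\bbU^-(k)$. Then $\bU_k^-\cap\bB_k=1$ and $\bbG(k((\ep)))=\coprod_{w\in\widetilde W}\bU_k^-\dot w\bB_k$.
\item[(c)] (Hensel's lemma.) The maps $\bB_\calO\to\bB_\kappa$ and $\bU^-\cap\bK\to\bU^-_\kappa$ are onto, and $\bI=\bU_1^-\bB_\calO=\bB_\calO\bU_1^-$.
\item[(d)] Every $\bI$-orbit in $\bX$ contains a point $\varpi^\mu o$. This is the Cartan decomposition over $\bbE$, followed by the Iwasawa decomposition over $\kappa((\ep))$.
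\end{enumerate}

\begin{lemma}\label{lem trans}
The group $\bB$ acts transitively on $\bX$. The group generated by $\bB_\calO$ and the $J_i$ acts transitively on each $\bK$-orbit in $\bX$.
\end{lemma}

\begin{proof}
By (a) and the Iwasawa decomposition of ${\rm SL}_2(F)$, the set $\bB o$ is stable under every $\iota_i({\rm SL}_2(F))$. Every real affine root is conjugate to a simple one, so $\bB o$ is stable under the $\bbE^+[\ep^{-1}]$-points of all root subgroups of $\bbG$. This ring is dense in $\bbE$ and stabilizers are open, so $\bB o$ is stable under $\bbU(\bbE)$. The Iwasawa decomposition over $\bbE$ gives $\bB o=\bX$.

In the same way, the second group contains the $\calO((\ep))$-points of all root subgroups. It remains to note that $\bK$ is generated by its root subgroups and by $\bbT(\calO_\bbE)$, which normalizes them and fixes $\varpi^\mu o$.
\end{proof}

Thus $\bX=\bB/\bB_\calO$. We obtain maps $\bX\to X_N$, which together separate points, and a function $\nu:\bX\to\Lambda$.

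\subsubsection{}
Let $\bX_{\le\lambda}$ be the union of the orbits $\bK\varpi^\mu o$ with $\mu\in\conv(\lambda)$. We call a finite union of such sets a \textbf{bounded set}.

\begin{lemma}\label{lem convex}
Let $x\in\bX_{\le\lambda}$ and $\mu:=\nu(x)$. Then $\mu\in\conv(\lambda)$. If $\mu\in W\lambda$, then $x\in\bU_\calO\varpi^\mu o$.
\end{lemma}

\begin{proof}
Write $x=go$ with $g\in\bU\varpi^\mu$. The condition $x\in\bX_{\le\lambda}$ says that, in every Weyl module with extreme weights $W\chi$, the entries of $g$ have valuation at least $\min_w\pr{w\chi}\lambda$. The numbers $\varpi^{\pr{w\chi}\mu}$ are constant terms of diagonal entries of $g$. This proves the first claim.

Let $\mu\in W\lambda$. Choose opposite maximal unipotent subgroups $\bbU_1,\bbU_2$, normalized by $\bbT$, such that the roots of $\bbU_2$ are non-positive on $\mu$. Since $\bbU\subset\bbU_1\bbU_2$, we can write $g=g_1t\varpi^\mu g_2$ with $g_j\in\bbU_j(F[[\ep]])$ and $t\in\bbT(F[[\ep]])$, where $g_1(0)\in\bbU(F)$ and $t(0)=1$.

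Let $\chi$ be regular and dominant for $\bbU_2$, with highest vector $v$. Then $gv=\varpi^{\pr\chi\mu}\chi(t)g_1v$ and $\pr\chi\mu=\min_w\pr{w\chi}\lambda$. Hence $\chi(t)g_1v$ has coordinates in $\calO[[\ep]]$. Such $\chi$ generate the weight lattice, and the orbit map of $v$ is a closed embedding of $\bbU_1$ over $\bbZ$. So $t$ and $g_1$ lie in $\bbG(\calO[[\ep]])$. The same argument for $g^{-1}$ shows that $g_2$ does too. Thus $x=g_1t\varpi^\mu o$ with $g_1t\in\bU_\calO$.
\end{proof}

\subsubsection{}\label{sssec topology}
We give a bounded set the topology induced by the maps to the discrete sets $X_N$. Embed $\bbG\subset{\rm GL}_d$. For suitable $m$, the elements $b\in\bB$ lying over our set, and their inverses, have entries in the compact set $\varpi^{-m}\calO[[\ep]]$. They are cut out by closed conditions. So a bounded set is profinite.

The action of each $k\in\bK$ on it is continuous. Indeed, consider the locally compact group $A:=\varpi^{-m}\calO_\bbE^d/\varpi^m\calO_\bbE^d$, and let $A_r$ be the image of $\ep^r\varpi^{-m}\calO[[\ep]]^d$ in it. A point $x=bo$ defines the subgroup $A(x):=b\calO_\bbE^d/\varpi^m\calO^d_\bbE$, and $A(x)\cap A_{-r}$ is the image of $\ep^{-r}b\,\calO[[\ep]]^d$. Hence the image of $A(x)\cap A_{-r}$ in $A_{-r}/A_r$ and the image of $x$ in $X_{2r}$ determine each other. As $k$ is a topological automorphism of $A$, these data for $kx$ are determined by those for $x$ with a larger $r$.

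\subsection{The algebra $\calZ$}

\subsubsection{}
Let $Q$ be a $\bbZ[1/p]$-module. A $Q$-valued \textbf{distribution} $D$ is a finitely additive function on the compact open subsets of some bounded set. It is determined by its push-forwards $D_N$, which are finitely supported functions on $X_N$. We put
$$\Sat(D):=\sum_\mu D(\nu^{-1}(\mu))\,e^\mu .$$

\begin{lemma}\label{lem unique}
Let $D$ be a $\bB_\calO$-invariant distribution whose support is stable either under $\bI$ or under all the $J_i$. If $\Sat(D)=0$, then $D=0$.
\end{lemma}

\begin{proof}
Suppose that $D\ne0$. By \S\ref{sssec facts}(d) or by Lemma \ref{lem trans}, each $\bK$-orbit which meets the support does so in some point $\varpi^\mu o$. Take such a point with $|\mu|$ maximal.

Let $x$ be a point of the support with $\nu(x)=\mu$. Then $x\in\bK\varpi^\lambda o$ with $|\lambda|\le|\mu|$ and $\mu\in\conv(\lambda)$. So $\mu\in W\lambda$, and $x\in\bU_\calO\varpi^\mu o$ by Lemma \ref{lem convex}. Thus the restriction of $D$ to the open set $\nu^{-1}(\mu)$ is an invariant distribution on one orbit of a pro-$p$ group. Its total mass is $0$, so it vanishes. This is a contradiction.
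\end{proof}

\subsubsection{}
Let $\calD$ be the space of complex $\bB_\calO$-invariant distributions. Viewing $D_N$ as a $(B_N\cap K_N)$-biinvariant measure on $B_N$, we make $\calD$ into a $*$-algebra under convolution. The map $\Sat:\calD\to\bbC[\Lambda]$ is a $*$-homomorphism.

\begin{definition}
We let $\calZ\subset\calD$ consist of those $D$ for which $q^{\pr{\alpha_i}\nu/2}D$ is $J_i$-invariant for every $i\in I$.
\end{definition}

\begin{lemma}\label{lem Z}
The space $\calZ$ is a $*$-subalgebra of $\calD$. The map $D\mapsto q^{\pr\rho\nu}D_N$ is a $*$-homomorphism $\calZ\to\calH_N$. The operator $q^{\pr\rho\nu}D_N$ on $\ell^2(X_N)$ is the one by which $D_N$ acts on the $(B_N\cap K_N)$-invariants in the regular representation of $B_N$.
\end{lemma}

\begin{proof}
Let $L$ be a compact open subgroup of a locally compact group $H$, and let $\delta_H(g)$ be the ratio of the volumes of $gLg^{-1}$ and $L$. An $L$-biinvariant measure, with mass $D(x)$ on the coset $x\in H/L$, acts on the $L$-invariants $\ell^2(H/L)$ of the regular representation. It acts by the $H$-invariant kernel with value $\delta_H(x)^{-1/2}D(x)$ at $(L,x)$. For $H=B_N$ we have $\delta_H=q^{-\pr{2\rho}\nu}$, which gives the last claim.

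Fix $i$. Let $H'$ be the quotient of the $i$-th minimal parahoric subgroup of $\bbG(F((\ep)))$ by one of its Moy--Prasad subgroups, and let $H$ be the image of the Iwahori subgroup. These Moy--Prasad subgroups are cofinal with the congruence subgroups. Denoting by $L'$ and $L$ the groups of integral points, we have $H/L=H'/L'$ and $\delta_H=q^{-\pr{\alpha_i}\nu}\delta_{H'}$. Hence the $i$-th condition in the definition of $\calZ$ says that the kernel of $D$ is $H'$-invariant, for all such $H'$. This property is preserved by products and adjoints.

In the same way, the conditions with $n_i=0$ together say that the kernel on $X_N$ is $G_N$-invariant.
\end{proof}

\subsubsection{} The next theorem is proved in \S\ref{sec satake}.

\begin{theorem}\label{thm satake}
The map $\Sat$ is an isomorphism from $\calZ$ onto $\bbC[\Lambda]^W$.
\end{theorem}

Denoting by $D_f$ the preimage of $f$, we define
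$$\sT_N(f):=q^{\pr\rho\nu}(D_f)_N .$$

\section{An action of the affine Weyl group}

\subsection{The central extension}

\subsubsection{}
For $x=go$ put $L_x:=\Ad(g)\fg(\calO_\bbE)$. If $L\supset M$ are $\calO_\bbE$-lattices in $\fg(\bbE)$, then $L/M$ is a locally compact group. Let $\Omega_x$ be the $\bbR_{>0}$-torsor of ratios of a Haar measure on $L_x/M$ to a Haar measure on $L_o/M$. It does not depend on the small lattice $M$. Let $\Omega:=\coprod_x\Omega_x$, with base point $\xi_o:=1\in\Omega_o$.

An element $g\in\bG$ induces isomorphisms $\Omega_x/\Omega_y\to\Omega_{gx}/\Omega_{gy}$. The pairs consisting of $g$ and an $\bbR_{>0}$-equivariant bijection of $\Omega$ inducing these isomorphisms form a central extension $\widehat\bG$ of $\bG$ by $\bbR_{>0}$. We denote by $\zeta$ its central element $q^{-2}$.

\subsubsection{}
Write $\fg(\bbE)=\fb^+\oplus\fn^-$, the sum of the Lie algebras of $\bB$ and $\bU^-$. Moving the $F$-line of the $i$-th negative simple affine root from the second summand to the first, we get a decomposition $\fp_i\oplus\fn_i^-$. Its summands are stable under $\iota_i({\rm SL}_2(F))$.

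If $\fm$ is $\fb^+$ or $\fp_i$, the image of $L\cap\fm$ in $L/M$ is compact and open. Giving it mass $1$, we get a section $\sigma_\fm$ of $\Omega\to\bX$.

Let $\bX^-:=\bU^-\bbT(F)o$. It is stable under $\iota_i({\rm SL}_2(F))$ by \S\ref{sssec facts}(a). If $u\in\bU^-$ and $\varpi^{-\mu'}u\varpi^\mu\in\bK$, then evaluation at $\ep=\infty$ gives $\mu=\mu'$. So $\nu^-(u\varpi^\mu o):=\mu$ is well defined.

Let $\fm$ be $\fn^-$ or $\fn_i^-$, and let $L\supset M$ be multiples of lattices attached to points of $\bX^-$. Then the image of $L\cap\fm$ in $L/M$ is discrete and cocompact. Indeed, this is clear for $M=\varpi^nL$, and in general $L/M$ is a quotient of $L/\varpi^nL$ and a subgroup of $\varpi^{-n}M/M$ for large $n$. Giving this image covolume $1$, we get a section $\sigma_\fm$ over $\bX^-$.

Put $\sigma^+:=\sigma_{\fb^+}$ and $\sigma^-:=\sigma_{\fn^-}$. Computing indices with $M=\varpi^mL_o$, we find
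\begin{equation}\label{eq sections}
\sigma_{\fp_i}=q^{-\pr{\alpha_i}\nu}\sigma^+,\qquad
\sigma_{\fn_i^-}=q^{-\pr{\alpha_i}{\nu^-}}\sigma^-,\qquad
\sigma^-=q^{-\tau}\sigma^+,
\end{equation}
where $\tau(x)\ge0$ is the length of the $\calO$-module $L_x/\bigl((L_x\cap\fb^+)+(L_x\cap\fn^-)\bigr)$. We say that the point $\zeta^n\sigma^+(x)$ has \textbf{height} $n$. Thus $\sigma^-(x)$ has height $\tau(x)/2$.

\subsubsection{}
We lift subgroups of $\bG$ to $\widehat\bG$ as follows. The group $\bK$ is lifted so as to fix $\xi_o$, the group $\bB$ so as to preserve $\sigma^+$, and the group $\bbT(F)\bU^-$ so as to preserve $\sigma^-$. The homomorphism $\iota_i$ has a lift preserving $\sigma_{\fp_i}$ and a lift preserving $\sigma_{\fn_i^-}$. They coincide, since ${\rm SL}_2(F)$ is perfect.

By \eqref{eq sections}, the two lifts of $\bbT(F)$ agree, and the lift of $\iota_i$ agrees with those of $\bU$ and $\bU^-$ on the two root subgroups. All our sections pass through $\xi_o$, so all lifts agree with that of $\bK$. On the diagonal torus of ${\rm SL}_2$, however, \eqref{eq sections} gives
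\begin{equation}\label{eq torus}
\iota_i({\rm diag}(\varpi,\varpi^{-1}))=\zeta\,\varpi^{\alpha_i^\vee}.
\end{equation}

\subsubsection{}
For $k\in\bK$ let $c(k,x)\in\frac12\bbZ$ be the height of $k\sigma^+(x)$. It is computed from the indices between the intersections of $L_x/\varpi^mL_o$ with the images of $\fb^+$ and $\Ad(k)^{-1}\fb^+$. So, by the argument of \S\ref{sssec topology}, it is locally constant in $x$ on bounded sets. It vanishes for $k\in\bB_\calO$, and
\begin{equation}\label{eq cocycle}
c(k,x)=\tfrac12\pr{\alpha_i}{\nu(kx)-\nu(x)}\qquad(k\in J_i).
\end{equation}

\subsection{The series $\Phi_w$}

\subsubsection{}
Let $\widehat\bB:=\bB\times\bbR_{>0}\subset\widehat\bG$. For $w\in\widetilde W$ put
$$\Omega_w:=\{b\xi_o:\ b\in\widehat\bB\cap\bU^-\dot w\bI\}.$$
The subsets $\bU^-\varpi^\mu\zeta^n\dot w\bI$ of $\widehat\bG$ are pairwise disjoint. Indeed, $\mu$ is recovered from $\nu^-$, then $n$ from $\sigma^-$, and then $w$ from the Birkhoff decomposition over $\kappa$. By \S\ref{sssec facts}(b),(c) we have $\bU^-\xi_o=\coprod_w\Omega_w$.

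Consider the lattices $\calL_0:=\calO\oplus\calO$, $\calL_1:=\varpi\calO\oplus\calO$ and $\calL_2:=\varpi\calL_0$. Let $1_n$ be the characteristic function of the set of elements of ${\rm SL}_2(F)$ whose first row lies in $\calL_n$.

\begin{lemma}\label{lem rank one}
Let $\ell(s_iw)>\ell(w)$ and $b\in\widehat\bB$. Pull back the characteristic functions of $\bU^-\dot w\bI$ and $\bU^-\dot s_i\dot w\bI$ along $g\mapsto\iota_i(g)b$. The resulting pair of functions on ${\rm SL}_2(F)$ is either zero or a right translate of $(1_0-1_1,\ 1_1-1_2)$.
\end{lemma}

\begin{proof}
If the pair is not zero, then $\iota_i(g_0)b\in\bU^-_{(i)}\dot w\bI$ for some $g_0$. Hence $\iota_i(gg_0)b\in\bU^-_{(i)}\iota_i(g)\dot w\bI$ for all $g$. By the assumption on lengths, $\dot w^{-1}\iota_i(\cdot)\dot w$ maps the standard Iwahori subgroup of ${\rm SL}_2(F)$ into $\bI$.

The double cosets of ${\rm SL}_2(F)$ under the lower unipotent subgroup and the Iwahori subgroup are described by the first row, which lies in $\varpi^m(\calL_0\smallsetminus\calL_1)$ or in $\varpi^m(\calL_1\smallsetminus\calL_2)$. They go to the pairwise disjoint sets $\bU^-(\zeta\varpi^{\alpha_i^\vee})^m\dot w\bI$ and $\bU^-(\zeta\varpi^{\alpha_i^\vee})^m\dot s_i\dot w\bI$.
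\end{proof}

\begin{lemma}\label{lem finite}
We have $\Omega_1=\{\xi_o\}$, and $\Omega_w=\emptyset$ for $w\notin W_a$. The heights of the points of $\Omega_w$ are integers, not less than $\ell(w)/2$, and each height occurs finitely many times.
\end{lemma}

\begin{proof}
Let $b\xi_o\in\Omega_w$, with $b=u\dot wk$, $u\in\bU^-$, $k\in\bI$, and put $x:=bo$. The height of this point is $\tau(x)/2$. Apply $\Ad(u)^{-1}$ and reduce modulo $\varpi$. The module defining $\tau(x)$ becomes the quotient of $\fg(\kappa((\ep)))$ by the sum of the Lie algebras of $\bU^-_\kappa$ and $\dot w\bB_\kappa\dot w^{-1}$. This quotient has dimension $\ell(w)$, so $\tau(x)\ge\ell(w)$.

Let $\ell(w)=0$. Then $\dot w$ normalizes $\bU^-$, so we may take $k\in\bB_\calO$. Then $u$ has entries in $\bbE^-\cap\bbE^+[\ep^{-1}]=F[\ep^{-1}]$. The Birkhoff decomposition over $F$ gives $w=1$ and $u=1$.

We prove the remaining claims by induction, passing from $w$ to a longer $s_iw$. Consider an orbit in $\Omega$ of the upper triangular subgroup of ${\rm SL}_2(F)$ which meets $\Omega_{s_iw}$. Parametrize it by the first rows $(a,a')\in F^\times\times F$. By \eqref{eq torus}, the height is $\fv(a)$ plus a constant. By Lemma \ref{lem rank one}, there is a basis $r_1,r_2$ of $F^2$ such that $\Omega_w$ and $\Omega_{s_iw}$ are given on the orbit by
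$$ar_1+a'r_2\in\calL_0\smallsetminus\calL_1\qquad\text{and}\qquad ar_1+a'r_2\in\calL_1\smallsetminus\calL_2 .$$
The set $\calL_0\smallsetminus\calL_1$ spans $\calL_0$, so the minimum of $\fv(a)$ on $\calL_0$ is attained on it. Thus every point of $\Omega_{s_iw}$ lies in the orbit of a point of $\Omega_w$ whose height is smaller by a non-negative integer.

Finally, the pairs $(a,a')$ with $ar_1+a'r_2\in\calL_1$ and $\fv(a)$ bounded above form a compact subset of $F^\times\times F$. Since stabilizers are open, they give finitely many points of $\Omega$.
\end{proof}

\subsubsection{}
By a \textbf{series} we mean a formal Laurent series $\phi=\sum\phi_nz^n$ whose coefficients are finitely supported functions on $\bX$. We attach to it the function $\phi^\sharp$ on $\Omega$ which is supported in integral heights and is given by
$$\phi^\sharp(\zeta^n\sigma^+(x)):=q^n\phi_n(x).$$
By Lemma \ref{lem finite}, for $w\in W_a$ there is a series $\Phi_w$ such that $\Phi_w^\sharp$ is the characteristic function of $\Omega_w$. Its order in $z$ is at least $\ell(w)/2$, and $\Phi_1=\delta_o$.

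\subsection{Reflections}

\subsubsection{}
For $\beta=(\mu,n)\in\Lambda\oplus\bbZ$ let $Y^\beta:=z^n\varpi^\mu$, acting on series by translation. Put $a_i:=(\alpha_i^\vee,1)$. The group $W_a$ acts on $\Lambda\oplus\bbZ$ by $s_i\beta:=\beta-\pr{\alpha_i}\mu a_i$. The second coordinate of $wa_i$ is the height of the corresponding affine coroot.

Let $\Pi_i(m)$ be averaging over $u_i(\varpi^{m+1}\calO)$ minus averaging over $u_i(\varpi^m\calO)$. It preserves finiteness of supports, and
\begin{equation}\label{eq shift}
\varpi^\mu\,\Pi_i(m)\,\varpi^{-\mu}=\Pi_i(m+\pr{\alpha_i}\mu).
\end{equation}

\begin{definition}
We write $\phi\sim_i\phi'$ if $\Pi_i(m)\phi'=\Pi_i(m)Y^{ma_i}\phi$ for all $m\in\bbZ$.
\end{definition}

This is a way of saying, with no infinite sums, that $\phi'$ is the $i$-th partial Fourier transform of $\phi$. The relation is linear and is preserved by $z$-adic limits. By \eqref{eq shift},
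\begin{equation}\label{eq semilinear}
\phi\sim_i\phi'\quad\Longrightarrow\quad Y^\beta\phi\sim_iY^{s_i\beta}\phi' .
\end{equation}

\begin{lemma}\label{lem reflect}
Put $\gamma(Y):=(1-Y)/(1-q^{-1}Y)$. If $\ell(s_iw)>\ell(w)$, then
\begin{align*}
\Phi_w&\sim_i\Phi_w-\gamma(Y^{a_i})(\Phi_w+\Phi_{s_iw}),\\
\Phi_{s_iw}&\sim_i\Phi_{s_iw}-q^{-1}\gamma(Y^{a_i})(\Phi_w+\Phi_{s_iw}).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem rank one} and \eqref{eq torus}, it is enough to prove the same relations for the functions $1_0-1_1$ and $1_1-1_2$ on ${\rm SL}_2(F)$. There $Y$ is $q$ times left translation by ${\rm diag}(\varpi,\varpi^{-1})$. So $Y^a1_n$ equals $q^a$ if the first row lies in $\varpi^a\calL_n$, and $0$ otherwise.

We claim that
\begin{equation}\label{eq lattice}
\Pi(m)Y^a1_n=\Pi(m)Y^{a'}1_n\qquad\text{if }a+a'=m+1-n .
\end{equation}
Fix a matrix with rows $r_1,r_2$, and define $j$ by $\{u\in F:ur_2\in\calL_n\}=\varpi^j\calO$. Restrict $Y^a1_n$ to the line of first rows $r_1+ur_2$. Since $\det(r_1,r_2)=1$, the restriction is non-zero exactly when $j\ge a+n$. It is then a multiple of the characteristic function of a coset of $\varpi^{j+a}\calO$, with integral $q^{-j}$. The operator $\Pi(m)$ kills it unless $j+a\ge m+1$, that is, unless $j\ge a'+n$.

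So both sides of \eqref{eq lattice} vanish on the line unless $j\ge\max(a,a')+n$. In that case the two cosets are nested and lie in one coset of $\varpi^{m+1}\calO$, and the two functions have equal integrals. This proves \eqref{eq lattice}.

Taking $a'=m$, we get $1_0\sim Y1_0$, $1_1\sim1_1$ and $1_2\sim Y^{-1}1_2=q^{-1}1_0$. Since $1_0-1_2=(1-q^{-1}Y)1_0$, we have $(1-Y)1_0=\gamma(Y)(1_0-1_2)$. Both relations follow.
\end{proof}

\subsubsection{}
Consider the Hecke algebra of $W_a$, with basis $H_w$ and quadratic relations $(H_i+1)(H_i-q^{-1})=0$. Put
$$\sR_i(Y):=1-\gamma(Y)(1+H_i)=-\gamma(Y)\Bigl(H_i+(q^{-1}-1)\frac{Y}{1-Y}\Bigr).$$
For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put $\beta_j:=s_{i_1}\cdots s_{i_{j-1}}a_{i_j}$ and
$$\sR_w:=\sR_{i_1}(Y^{\beta_1})\cdots\sR_{i_l}(Y^{\beta_l}).$$
Here the $Y^\beta$ are treated as scalars. The product does not depend on the reduced word. This is the Yang--Baxter equation for Hecke algebras, or equivalently the braid relations between the standard intertwiners \cite[\S5]{Lu}.

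The coefficients of $\sR_w$ in the basis $H_{w'}$ lie in $\bbZ[1/p][Q^\vee][[z]]$. We let $\Psi_w$ be the series obtained from $\sR_w$ by replacing each $H_{w'}$ with $\Phi_{w'}$.

\begin{proposition}\label{prop Psi}\
\begin{enumerate}
\item $\Psi_1=\delta_o$, and $\Psi_w\sim_i\Psi_{s_iw}$ if $\ell(s_iw)>\ell(w)$.
\item The order of $\Psi_w$ in $z$ is at least $\ell(w)/2$.
\item Let $\Sigma:=\sum_{w\in W_a}\sgn(w)\Psi_w$. Then $\Sigma^\sharp$ is invariant under $\bbT(\calO)\bU^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lemma \ref{lem reflect} says that, for every $w'$, the series $\Phi_{w'}$ is related to the series obtained from $\sR_i(Y^{a_i})H_{w'}$. Now $\sR_{s_iw}$ is obtained from $\sR_w$ by replacing each $\beta_j$ with $s_i\beta_j$ and multiplying on the left by $\sR_i(Y^{a_i})$. Both $\beta_j$ and $s_i\beta_j$ have positive second coordinate. So we may expand in powers of the $Y^{\beta_j}$ and apply \eqref{eq semilinear} termwise.

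(2) We claim that if a term $z^n\varpi^\mu H_{w'}$ occurs in $\sR_w$, then
\begin{equation}\label{eq length}
\ell(w'w^{-1})\le2n .
\end{equation}
We pass from $w$ to a longer $ws_i$. Let $h$ be the second coordinate of $wa_i$. The reflection $r:=ws_iw^{-1}$ has length at most $2h-1$, and
$$\sR_{ws_i}=\sR_w\cdot\bigl(-H_i+(1-\gamma(Y^{wa_i}))(1+H_i)\bigr),$$
where $1-\gamma(Y^{wa_i})$ is divisible by $z^h$. Put $y:=w'w^{-1}$. A term with $H_{w'}$ produces terms with $H_{w's_i}$, for which $y$ does not change, and terms with $H_{w'}$, for which $y$ is replaced by $yr$. A term of the second kind either acquires the factor $z^h$, or arises because $\ell(w's_i)<\ell(w')$. In the last case $y$ sends the positive root of $r$ to a negative root, so $\ell(yr)<\ell(y)$. This proves \eqref{eq length}.

Hence $\ell(w)\le2n+\ell(w')$. Since $\Phi_{w'}$ has order at least $\ell(w')/2$, we get (2).

(3) By \eqref{eq length}, the sum $\sum\sgn(w)\sR_w$ converges coefficientwise to a formal sum $\sum C_{w'}H_{w'}$. For $ws_i$ longer than $w$ we have
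$$\sR_w-\sR_{ws_i}=\gamma(Y^{wa_i})\,\sR_w\,(1+H_i).$$
In a left multiple of $1+H_i$ the coefficients of $H_{w'}$ and $H_{w's_i}$ are equal. So all the $C_{w'}$ equal $C_1$, and $\Sigma=C_1\sum_{w'}\Phi_{w'}$. Thus $\Sigma^\sharp$ is a combination of the characteristic functions of the sets $\zeta^n\varpi^\mu\bU^-\xi_o$, which are stable under $\bbT(\calO)\bU^-$.
\end{proof}

\subsection{Unitarity}

\subsubsection{}\label{sssec V}
Let $V$ be a unitary representation of $B_N$ in which no $u_i(F)$ has a non-zero invariant vector. An example is the regular representation, for $N\ge2$. Let $V^\circ$ be the space of $\bB_\calO$-invariants. We denote averaging over $\bB_\calO$ by $P$. A finitely supported function $\phi$ on $\bX$ gives an operator $V^\circ\to V$, namely $v\mapsto\sum_{b\in\bB/\bB_\calO}\phi(bo)\,bv$.

The $\Pi_i(m)$, $m\in\bbZ$, are mutually orthogonal projections in $V$ with sum $1$. For $|z|=1$ put
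$$S_i(z):=\sum_m\Pi_i(m)Y^{ma_i}=\sum_mY^{ma_i}\Pi_i(-m).$$
This is a unitary involution, strongly continuous in $z$, and $S_i(z)Y^\beta=Y^{s_i\beta}S_i(z)$.

\begin{proposition}\label{prop unitary}\
\begin{enumerate}
\item Let $w=s_{i_1}\cdots s_{i_l}$ be reduced and $v\in V^\circ$. Then $\Psi_wv$ is the Fourier series of the continuous function $\Psi_w(z)v:=S_{i_1}(z)\cdots S_{i_l}(z)v$ on the unit circle.
\item For fixed $z$, the $S_i(z)$ generate a unitary representation $w\mapsto S_w(z)$ of $W_a$ on the closed span of the vectors $\varpi^\mu\Psi_w(z)v$.
\item The subspaces $S_w(z)V^\circ$, $w\in W_a$, are mutually orthogonal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We pass from $w$ to a longer $s_iw$. By Proposition \ref{prop Psi}(1), the Fourier coefficients of $S_i(z)\Psi_w(z)v$ and the coefficients of $\Psi_{s_iw}v$ have the same image under each $\Pi_i(m)$. So they are equal.

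(2) By (1), $\Psi_w(z)$ does not depend on the reduced word. Since $S_i(z)$ is an involution, we get $S_i(z)Y^\beta\Psi_w(z)v=Y^{s_i\beta}\Psi_{s_iw}(z)v$ for all $w$ and $\beta$.

(3) Let $w\ne1$ and $v,v'\in V^\circ$. By Proposition \ref{prop Psi}(2), the function $\pr{S_w(z)v}{v'}$ has only positive Fourier modes. So does its complex conjugate $\pr{S_{w^{-1}}(z)v'}{v}$. Hence it is zero.
\end{proof}

\section{The Satake isomorphism}\label{sec satake}

\subsection{The distributions $\Theta_\mu$}

\subsubsection{}
We view functions on $\bX$ as atomic measures. For $\mu\in\Lambda$ put
$$\Theta_\mu:=P\,\varpi^\mu\,\Sigma\in\calD[[z]].$$
Since $\Sigma$ is $\bbT(\calO)$-invariant, we may average here over the pro-$p$ group $\bU_\calO$. So the coefficients of $\Theta_\mu$ have values in $\bbZ[1/p]$. They are supported where $\nu\in\mu+Q^\vee$.

Proposition \ref{prop unitary}(3), for the regular representation of $B_2$, shows that $P\Psi_w$ has zero push-forward to $X_2$ when $w\ne1$. Hence $\Sat(\Psi_w)=0$ for $w\ne1$, and
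\begin{equation}\label{eq sat theta}
\Sat(\Theta_\mu)=e^\mu .
\end{equation}

\subsubsection{} We have:

\begin{proposition}\label{prop theta}\
\begin{enumerate}
\item The restriction of the measure $\Theta_\mu^\sharp$ to each $\bI$-orbit in $\Omega$ is a scalar multiple of a positive $\bI$-invariant measure.
\item All coefficients of $\Theta_\mu$ are supported in $\bX_{\le\mu}$.
\item For every compact open $A\subset\bX_{\le\mu}$, the series $\Theta_\mu(A)$ is a polynomial in $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{prop Psi}(3), $(\varpi^\mu\Sigma)^\sharp$ is a combination of counting measures on $\bU_1^-$-orbits, with finitely many points at each height. Let $\xi$ be a point of such an orbit.

The group $\bI$ acts on $\bI\xi$ through its image $H$ in the locally compact group $\bbG(\calO_\bbE/\varpi^m)$, for large $m$. The image $L$ of $\bB_\calO$ is compact and open, the image $\Gamma$ of $\bU_1^-$ is discrete, and multiplication $L\times\Gamma\to H$ is bijective. So $H$ is unimodular. The product of Haar measure and counting measure is therefore an invariant measure on $L\times\Gamma/\Gamma_\xi=H/\Gamma_\xi$.

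The push-forward of this measure to $H\xi$ is the $\bB_\calO$-average of the counting measure on $\Gamma\xi$. It is invariant, and it is finite on the $L$-orbits, which are open. Since such measures on $H\xi$ are proportional, we get (1).

(2) Every $\bI$-orbit in $\Omega$ passes through a point $\zeta^n\varpi^\lambda\xi_o$. We have $\bI=\bB_\calO\bU_1^-$, the group $\bU_1^-$ preserves $\sigma^-$, and $\tau\ge0$. Hence all points of this orbit have height at least $n$.

Suppose that $\Theta_\mu^\sharp$ is non-zero on such an orbit with $\lambda\notin\conv(\mu)$. Among these pairs $(n,\lambda)$ take those with $n$ minimal. There are finitely many of them; take one with $|\lambda|$ maximal.

We compute the mass of the set of points of height $n$ with $\nu=\lambda$. Suppose that the orbit of $(n',\lambda')$ contributes. Then $n'\le n$ and $\lambda\in\conv(\lambda')$. So $\lambda'\notin\conv(\mu)$, and our choices give $n'=n$ and $\lambda'\in W\lambda$. By Lemma \ref{lem convex}, only the set $\bB_\calO\zeta^n\varpi^\lambda\xi_o$ contributes, and its mass is non-zero by (1). Thus $z^ne^\lambda$ occurs in $\Sat(\Theta_\mu)$, contrary to \eqref{eq sat theta}.

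(3) By (1), if $k\in\bI$ and $c(k,\cdot)$ has a constant value $c$ on $A$, then
\begin{equation}\label{eq twisted}
\Theta_\mu(kA)=(z/q)^c\,\Theta_\mu(A).
\end{equation}
Put $R:=\bbZ[q^{\pm1/2}]$. By (2), $\Theta_\mu$ defines a distribution with values in the $R[z^{\pm1/2}]$-module
$$Q:=R((z^{1/2}))/R[z^{\pm1/2}].$$
Its support is $\bI$-stable by \eqref{eq twisted}, and it is killed by $\Sat$ by \eqref{eq sat theta}. By Lemma \ref{lem unique} it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm satake}}

\subsubsection{}
Injectivity is Lemma \ref{lem unique}. For $D\in\calZ$, the element $\Sat(D)$ is the usual Satake transform of $q^{\pr\rho\nu}D_1\in\calH_1$, so it is $W$-invariant.

Given $f=\sum f_\mu e^\mu\in\bbC[\Lambda]^W$, Proposition \ref{prop theta} allows us to set $z=1$ and define
\begin{equation}\label{eq Df}
D:=\sum_\mu f_\mu\,\Theta_\mu(1)\in\calD .
\end{equation}
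Then $\Sat(D)=f$. It remains to show that $D\in\calZ$.

\subsubsection{}\label{sssec twisted action}
Let $\bK$ act on distributions by $(k*D')(kA):=q^{-c}D'(A)$, where $c(k,\cdot)=c$ on $A$. By \eqref{eq twisted}, $D$ is $\bI$-invariant for this action. By \eqref{eq cocycle}, multiplication by $q^{\pr{\alpha_i}\nu/2}$ turns this action of $J_i$ into the usual one. So we must show that $D$ equals its average $D'$ over $J_i$. This average is a finite sum, and it is $\bI$-invariant because $J_i\bI$ is a group. By Lemma \ref{lem unique}, it is enough to check that $\Sat(D')=\Sat(D)$.

The group $M_i:=\bbT(F)\iota_i({\rm SL}_2(F))$ is split reductive of semisimple rank one, and
$$\bU_{(i)}\backslash\bX=M_i/\bbT(\calO)J_i .$$
Let $\phi$ be the push-forward of $q^{\pr{\alpha_i}\nu/2}D$ to this set. It is finitely supported and invariant under an Iwahori subgroup of $M_i$. Its Satake transform for $M_i$, that is $\sum_x\phi(x)q^{-\pr{\alpha_i}{\nu(x)}/2}e^{\nu(x)}$, equals $f$.

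This transform is injective on Iwahori-invariant functions, by the proof of Lemma \ref{lem unique} with no $\ep$. Since $f$ is invariant under the reflection in $\alpha_i$, it is also the transform of a spherical function. Hence $\phi$ is $J_i$-invariant. So $D$ and $D'$ have the same push-forward to $\bU_{(i)}\backslash\bX$, and $\Sat(D')=\Sat(D)$. \qed

\begin{remark}\label{rem BK}
This remark is not used below. Let $F=\kappa((t))$. Then $\bX$ is the set of points of the affine Grassmannian over the local field $\kappa((\ep))$, and $\Omega$ is the absolute value of the determinant bundle of the adjoint representation. Functions on $\Omega$ which are homogeneous of degree $1/2$ are the sections of the absolute value of the critical line bundle.

The Hecke operators of \cite{BK2} are the $\bK$-invariant functionals given by integrating such sections over the orbits $\bK t^\lambda o$; see also \cite[\S5]{BK3}. They are reduced modulo $\ep^N$ by means of the integral structure, which is the section $\sigma_{\fg(\bbE^+)}=q^{-\pr{2\rho}\nu}\sigma^+$. So, after multiplication by $q^{-\pr\rho\nu}$, the resulting measures are invariant for the action of \S\ref{sssec twisted action}. They lie in $\calZ$, and by Lemma \ref{lem convex} and Theorem \ref{thm satake} they form a basis of it.
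\end{remark}

\section{Spectral properties of the Hecke operators}

\subsection{Proof of Theorem \ref{thm main}}

\subsubsection{}
By Lemma \ref{lem Z} and Theorem \ref{thm satake}, the $\sT_N$ are compatible $*$-homomorphisms, and $\sT_1$ is inverse to the Satake isomorphism. By \eqref{eq Df}, the distribution $D_{m_\lambda}$ has values in $\bbZ[1/p]$ and is supported on the part of $\bX_{\le\lambda}$ where $\nu\in\lambda+Q^\vee$. This gives the integrality.

If $\lambda$ is minuscule, then $\nu$ takes values in $W\lambda$ on this part. By Lemma \ref{lem convex}, $\sT_N(m_\lambda)$ is supported on $K_N\varpi^\lambda K_N$. Its push-forward to $X_1$ has the value $q^{-\pr\rho\lambda}$, and the fibers of this orbit over $X_1$ have $q^{(N-1)\pr{2\rho}\lambda}$ points. This proves (1).

\subsubsection{} The main estimate is:

\begin{proposition}\label{prop bound}
Let $V$ be as in \S\ref{sssec V}. For every $\mu\in\Lambda$, the norm of $\Theta_\mu(1)$ on $V^\circ$ is at most $|W|^{1/2}$.
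\end{proposition}

\begin{proof}
Let $v,v'\in V^\circ$ be unit vectors and $|z|=1$. Put
$$a:=\sum_{w\in W}\sgn(w)S_w(z)v,\qquad a':=\varpi^{-\mu}v' .$$
Let $t$ run over the translation subgroup $Q^\vee\subset W_a$. By Proposition \ref{prop unitary}(3), the vectors $S_t(z)a$ are mutually orthogonal, of norm $|W|^{1/2}$. A translation changes only the second coordinate in $\Lambda\oplus\bbZ$. So $S_t(z)a'$ is a power of $z$ times $\varpi^{-\mu}S_t(z)v'$, and these vectors are orthonormal.

For a non-empty finite set $\Gamma\subset Q^\vee$ consider
\begin{align*}
h_\Gamma(z)&:=\frac1{|\Gamma|}\Bigl\langle\sum_{t\in\Gamma}S_t(z)a,\ \sum_{t\in\Gamma}S_t(z)a'\Bigr\rangle\\
&\phantom{:}=\sum_{t\in Q^\vee}\sum_{w\in W}\frac{|\Gamma\cap t\Gamma|}{|\Gamma|}\,\sgn(tw)\,\pr{\varpi^\mu\Psi_{tw}(z)v}{v'}.
\end{align*}
The first expression shows that $|h_\Gamma|\le|W|^{1/2}$ on the unit circle. The second shows that $h_\Gamma$ has no negative Fourier modes. So it extends to a holomorphic function in the disc, with the same bound.

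Let $\Gamma$ run over growing cubes. By Proposition \ref{prop Psi}(2), each Taylor coefficient of $h_\Gamma$ involves a fixed finite set of pairs $(t,w)$. So it tends to the corresponding coefficient of $\pr{\Theta_\mu v}{v'}$. By Montel's theorem, the last series is bounded by $|W|^{1/2}$ in the open disc. It is a polynomial by Proposition \ref{prop theta}, so the bound holds at $z=1$.
\end{proof}

\subsubsection{}
We prove (2). The case $N=1$ is classical, so let $N\ge2$. Take norms in $\ell^2(X_N)$, the space of $K_N$-invariants in the regular representation of $G_N$. Lemma \ref{lem Z}, formula \eqref{eq Df} and Proposition \ref{prop bound} give
$$\|\sT_N(f)\|\le|W|^{1/2}\,\|f\|_{\ell^1(\Lambda)} .$$
The operator $\sT_N(f)$ is normal. Hence, by the spectral radius formula in $\ell^1(\Lambda)$,
$$\|\sT_N(f)\|=\lim_n\|\sT_N(f^n)\|^{1/n}\le\lim_n\|f^n\|_{\ell^1(\Lambda)}^{1/n}=\max_{T_c^\vee}|f| .$$
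The same bound follows in every tempered representation.

The unitary unramified principal series of $G_1$, viewed as representations of $G_N$, are induced from the amenable group $B_N$. So they are tempered. Their Satake parameters fill $T_c^\vee/W$, which gives equality for the regular representation. \qed

\subsection{Proof of Theorem \ref{thm global}}

\subsubsection{}
The kernel of $G_N\to G_{N-1}$ is the abelian group $\fg(F)$. We identify its dual with $\fg^*(F)$. For an automorphic function $\varphi$ and $n$ in this kernel, the $\eta$-th Fourier coefficient satisfies
$$\varphi_\eta(gn)=\psi(\pr{g^{-1}\eta}{n})\,\varphi_\eta(g),$$
where $\psi$ is the additive character given by the residue. So the spectral measure of $\fg(F)$ on $L^2_{\rm sol}$ is concentrated on countably many orbits $\bbG(F)\eta$. The stabilizer in $G_N$ of each of these $\eta$ has a solvable subgroup of finite index, so it is amenable.

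We use the following theorem of Mackey \cite[\S8]{Ma}: if the spectral measure of a closed abelian normal subgroup in a unitary representation is concentrated on one orbit, then the representation is induced from the stabilizer. A representation induced from an amenable subgroup is tempered. So $L^2_{\rm sol}$ is a tempered representation of $G_N$, and Theorem \ref{thm main} gives the first claim.

\subsubsection{}
Let $\varphi$ be a smooth compactly supported eigenfunction, with parameter $s$. It is a finitely supported function on $\bbG(\calK)\backslash\bbG(\bbA)/(K_N\times K')$, for some compact open subgroup $K'$ away from $v$.

The operator $q^{\pr\rho\lambda}\sT_N(m_\lambda)$ is given on this set by a matrix with entries in $\bbZ[1/p]$. Its eigenvalue on $\varphi$ is an eigenvalue of the finite block corresponding to the support of $\varphi$. So every $m_\lambda(s)$ is integral over $\bbZ[1/p]$. As $\bbZ[\Lambda]$ is integral over $\bbZ[\Lambda]^W$, the same holds for every $s^\mu$.

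Let $\sigma\in{\rm Aut}(\bbC)$. It replaces $\psi$ by a power of $\psi$, so it multiplies the Higgs fields of $\varphi$ by an element of $\mathbb F_p^\times$. Hence $\sigma\circ\varphi\in L^2_{\rm sol}$. This is again an eigenfunction, with parameter
$$\mu\mapsto\bigl(\sigma(q^{1/2})/q^{1/2}\bigr)^{\pr{2\rho}\mu}\sigma(s^\mu).$$
By the first claim, $|\sigma(s^\mu)|=1$. \qed

\subsection{An explicit calculation}

\subsubsection{}
Let $\bbG$ be simple and adjoint, with highest root $\theta$ and Coxeter number $h$. Let $\rho^\vee\in\Lambda$ be the half-sum of the positive coroots. Fix an integer $k\ge0$, and a character $\psi_0$ of $F$ which is trivial on $\calO$ but not on $\varpi^{-1}\calO$.

Let $U_2\subset B_2$ be the preimage of $\bbU(F)$. Let $\psi_k$ be the character of $U_2$ which factors through the simple affine root subgroups and satisfies $\psi_k(u_i(a))=\psi_0(\varpi^{kn_i}a)$. Let $V_k$ be the representation of $G_2$ compactly induced from $\psi_k$.

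\begin{theorem}\label{thm verlinde}
The space $V_k^{K_2}$ is finite-dimensional, and $\sT_2(\bbC[\Lambda]^W)$ acts on it with simple spectrum. The Satake parameters are the regular classes $s\in T^\vee/W$ for which $s^{k+h}$ is central in the dual group. As $k\to\infty$, they equidistribute with respect to the image of the Haar measure of $T_c^\vee$.
\end{theorem}

For simply laced $\bbG$ this set is the spectrum of the Verlinde algebra of level $k$. For ${\rm PGL}_2$ the theorem gives the eigenvalues $2q^{1/2}\cos\frac{\pi j}{k+2}$, $1\le j\le k+1$, of $T_0$ and the arcsine law, in agreement with the nilpotent case of \cite{KY}.

\begin{proof}
Let $V$ be the unitary representation of $B_2$ induced from $\psi_k$. It satisfies the assumption of \S\ref{sssec V}. Restriction to $B_2$, followed by multiplication by $q^{\pr\rho\nu}$, embeds $V_k^{K_2}$ into $V^\circ$ and turns $\sT_2(f)$ into $D_f$.

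The space $V^{\bbT(\calO)}$ is $\ell^2(\Lambda)$. Let $v_\mu$ be the basis vector supported on $U_2\varpi^{\mu-\rho^\vee}\bbT(\calO)$, with value $1$ at $\varpi^{\mu-\rho^\vee}$. Then $\varpi^\lambda v_\mu=v_{\mu-\lambda}$. Put $d_i(\mu):=\pr{\alpha_i}\mu+n_i(k+h)$. Using $\pr\theta{\rho^\vee}=h-1$, we find that $v_\mu$ lies in the image of $\Pi_i(-d_i(\mu))$. Hence
$$S_i(z)v_\mu=z^{d_i(\mu)}\,v_{\mu-d_i(\mu)\alpha_i^\vee}.$$
Moreover $Pv_\mu=v_\mu$ if all $d_i(\mu)$ are positive, and $Pv_\mu=0$ otherwise. So $V^\circ$ is the space of functions on the lattice points of the open alcove of the group $(k+h)Q^\vee\rtimes W$. In particular it is finite-dimensional and equal to $V_k^{K_2}$.

Only finitely many terms of \eqref{eq KW} are non-zero here. By \eqref{eq Df}, the operator $D_f$ extends a function antisymmetrically from the alcove to $\Lambda$, applies $\sum f_\mu\varpi^\mu$, and restricts back to the alcove. The antisymmetric functions have a basis consisting of
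$$\mu\mapsto\sum_{w\in W}\sgn(w)\,s^{w\mu},$$
where $s$ runs over the $W$-orbits of regular characters of the finite group $\Lambda/(k+h)Q^\vee$. Such a function has eigenvalue $f(s)$.

Finally, the characters of $\Lambda/(k+h)Q^\vee$ equidistribute in $T_c^\vee$, and the proportion of singular ones tends to $0$.
\end{proof}

\end{document}
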